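# Geometric ladders of molecules and pairing instabilities in spin-orbital-angular-momentum-coupled Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the near-threshold pairing problem for fermions with spin-orbital-angular-momentum (SOAM) coupling, keeping the radial motion and all orders of the Raman coupling. A flat-top Raman vortex binds no single atom. We prove that it binds infinitely many molecules whenever the free molecule lies below the two-atom continuum. This holds for every nonzero winding and coupling and every detuning, in two and three dimensions. The cause is an attractive inverse-square potential, whose strength $s^2$ is obtained in closed form. Each angular momentum $|J|<s$ carries a ladder of binding energies with limiting ratio $\exp(2\pi/\sqrt{s^2-J^2})$, as in the Efimov effect but without a resonance. In a Gaussian beam, the number of levels grows as the logarithm of the waist. The analysis extends to the linearized gap equation at finite temperature. At weak coupling, the normal gas becomes unstable above the critical temperature of the uniform system, and the number of unstable modes diverges logarithmically.

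## I. Introduction

A spin that follows a twisting magnetic field pays a kinetic energy for doing so. This repulsive geometric potential is familiar from molecular physics and magnetism. In cold atoms, a twisting field is made by two Raman beams with different orbital angular momenta. The resulting SOAM coupling has been realized in Bose gases [1] and is reviewed by Peng *et al.* [2].

For fermions, numerical solutions of the zero-temperature Bogoliubov–de Gennes equations predict giant and exotic vortices [3,4]. Raman heating makes these states hard to reach, so attention has turned to molecules. Han *et al.* [5] found molecules with finite angular momentum on a ring, with the radial motion frozen. Chen, Chen and Peng [6] diagonalized the trapped two-body problem numerically, with the transverse Raman term dropped. The review [2] lists few-body theory and finite temperature among the open problems. To our knowledge, no analytic result on either retains both the radial motion and the Raman term.

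Here we show that the geometric potential is attractive for a pair. A singlet molecule does not feel a uniform Zeeman field. A field gradient mixes in the triplets and lowers the energy by an amount proportional to the squared gradient, which falls as $1/r^2$ around a Raman vortex. The main results are the exponents (18), the geometric law (19), the level count (24) for the Gaussian beam of Refs. [2,3], and the finite-temperature count (25).

Geometric spectra go back to Efimov [7]. Tan [8] found two-body versions for resonant particles in mixed dimensions or near a mirror. Nishida and Lee [9] trapped a molecule in an inverse-square potential by varying the scattering length in space. In our case the interaction is uniform and need not be tuned. For local Schrödinger operators with inverse-square tails, counting and ratio laws are due to Kirsch and Simon [10] and Hassell and Marshall [11]. Our pair operator is nonlocal, so we derive both laws for it. It is also well known that an inhomogeneous exchange field can favor superconductivity [12], and our expansion of the pair kernel is in the spirit of Ref. [13].

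Section II sets up the pair operator. Section III derives its inverse-square tail and counts its negative eigenvalues. Molecules are treated in Sec. IV and finite temperature in Sec. V. Section VI gives conclusions and outlooks.

## II. Pairing under SOAM coupling

### A. Hamiltonian and symmetries

We set $\hbar=2m=k_B=1$. A point of the plane is $x=(r,\varphi)$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. At the tune-out wavelength and without a trap, the planar Hamiltonian of one atom is [2]

$$
H=-\nabla^2+\mathbf Z(x)\cdot\boldsymbol\sigma,\qquad 
\mathbf Z=\big(\Omega(r)\cos2n\varphi,\ \Omega(r)\sin2n\varphi,\ \delta/2\big),\tag{1}
$$

where $2n$ is a nonzero integer. Except in Sec. IV C, the beam has a flat top and an arbitrary core:

$$
0\le\Omega(r)\le\Omega_0,\qquad \Omega_0-\Omega(r)=O(r^{-3}),\qquad \Omega_0>0 .\tag{2}
$$

This includes the wide-beam limit of the scheme in Ref. [3]. We write $h=(\Omega_0^2+\delta^2/4)^{1/2}$ and $\sin\theta=\Omega_0/h$. The continuum of $H$ starts at $-h$, and $H\ge-h$. Hence no atom is bound below the continuum.

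The atoms move in $d=2$ or $3$ dimensions and attract through a zero-range singlet interaction. For $d=3$ the total momentum along the beam is conserved, and we set it to zero. The quasi-angular momentum $L_z+n\sigma_z$ is also conserved. A singlet pair with total quasi-angular momentum $J\in\mathbb Z$ has a contact amplitude $u(x)=u(r)e^{iJ\varphi}$, so $J$ is its vorticity.

### B. The pair operator

Let $G(z)=(H-z)^{-1}$. For two spin matrices, the expectation in the singlet $|S\rangle$ is

$$
D(A,A')=\langle S|A\otimes A'|S\rangle=\tfrac12(A_{11}A'_{22}+A_{22}A'_{11}-A_{12}A'_{21}-A_{21}A'_{12}).
$$

The pair susceptibility at temperature $T$ and chemical potential $\mu$ is

$$
\Pi(x,y)=\sum_z D\big(G(z;x,y),G(\bar z;x,y)\big),\qquad z=\mu-p_z^2+i\omega .\tag{3}
$$

Here $\sum_z$ means $T\sum_\omega$ over fermionic Matsubara frequencies. For $d=3$ it includes $\int dp_z/2\pi$, while $p_z=0$ for $d=2$. For two levels $\epsilon,\epsilon'$ measured from $\mu$, the frequency sum gives

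$$
\Lambda(\epsilon,\epsilon')=\frac{\tanh(\epsilon/2T)+\tanh(\epsilon'/2T)}{2(\epsilon+\epsilon')} .\tag{4}
$$

The pair operator $\Phi$ is the inverse bare coupling minus $\Pi$. Let $\Pi_0$ be the susceptibility in a uniform field of magnitude $h$. It contains the whole ultraviolet divergence, so that

$$
\Phi=\Phi_0(P)-W,\qquad W=\Pi-\Pi_0,\qquad P=-i\nabla,\tag{5}
$$

$$
\Phi_0(q)=\int_p\Big[\frac1{2p^2+E_b}-\frac12\sum_\pm\Lambda(\xi_{p+q/2}\pm h,\ \xi_{p-q/2}\mp h)\Big].\tag{6}
$$

We use $\xi_p=p^2-\mu$ and $\int_p=\int d^dp/(2\pi)^d$, and $E_b$ is the binding energy without light. For $d=3$ and a negative scattering length, one sets $E_b=0$ in (6) and adds a positive constant.

The operator $\Phi$ describes two problems.

*Two atoms at energy $E<-2h$.* Take $T=0$ and $\mu=E/2$, so that $\Lambda=1/(\epsilon+\epsilon')$. By Krein's formula [14], the bound states at $E$ correspond one-to-one to solutions of $\Phi u=0$, through

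$$
\Psi=(H_1+H_2-E)^{-1}\,u\,\delta(\mathbf r_1-\mathbf r_2)|S\rangle .
$$

Here $H_1,H_2$ are the full one-atom Hamiltonians. Moreover, $-\partial_E\langle u,\Phi u\rangle=\|\Psi\|^2>0$, and $\Phi>0$ for very negative $E$. Below the essential spectrum, the number of bound states under $E$ thus equals the number of negative eigenvalues of $\Phi$.

*A gas at $T>0$.* Now $\Phi u=0$ is the linearized gap equation. Each negative eigenvalue is a mean-field instability of the normal state.

In both problems we approach the threshold of the uniform system. We require a constant $\eta>0$ and a parameter $\lambda\ge0$, linear in $E$ or $T$, such that

$$
F_\lambda(q):=\frac{\Phi_0(q)}{\eta}=q^2+\lambda+O\big((q^2+\lambda)^2\big),\qquad F_0(q)>0\ \ \text{for }q\ne0 .\tag{7}
$$

At large $q$, Eq. (6) grows as $\ln q$ for $d=2$ and as $q$ for $d=3$. From now on $\Phi$ and $W$ are divided by $\eta$.

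For two atoms with $E_b>2h$, condition (7) always holds. Indeed, Eq. (6) gives $\lambda=2(|E|-E_b)$ and $F_\lambda=f(q^2+\lambda)$, with

$$
f(Y)=2E_b\ln\Big(1+\frac{Y}{2E_b}\Big)\ \ (d=2),\qquad 
f(Y)=4E_b\Big(\sqrt{1+\frac Y{2E_b}}-1\Big)\ \ (d=3).\tag{8}
$$

Below, $c$ and $C$ denote positive constants that do not depend on small $\lambda$.

## III. Geometric potential of a pair

### A. Expansion of the pair kernel

We first show that the Hermitian kernel $W$ satisfies

$$
|W(x,y)|\le\frac{g(x-y)}{\langle x\rangle^{2}},\qquad 
\int W(x,y)\,dy=U(x)+O(\langle x\rangle^{-3}),\qquad U=\frac{s_\lambda^2}{r^2}\,\mathbf 1_{r>1}.\tag{9}
$$

The function $g$ is integrable, has finite moments of all orders, and is independent of $\lambda$.

Every $z$ in (3) lies at a distance at least $c\langle z\rangle$ from $[-h,\infty)$. The resolvent $G_0$ in a uniform field of magnitude at most $h$ therefore obeys $|G_0(z;x)|\le CK_0(c\langle z\rangle^{1/2}|x|)$. With a small exponential weight, its $L^1$ and $L^2$ norms are $O(\langle z\rangle^{-1})$ and $O(\langle z\rangle^{-1/2})$. The Combes–Thomas estimate [15] gives, for both $G$ and $G_0$,

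$$
\|e^{\beta|\cdot-x|}\,G\,e^{-\beta|\cdot-x|}\|\le C\langle z\rangle^{-1},
$$

uniformly in $x$ and in small real $\beta$.

Let $\mathbf Z_\infty$ be the field (1) with $\Omega(r)$ replaced by $\Omega_0$. Fix $x\neq0$, and expand about the uniform field $B_0=\mathbf Z_\infty(x)\cdot\boldsymbol\sigma$. The perturbation $V(y)=\mathbf Z(y)\cdot\boldsymbol\sigma-B_0$ obeys $|V(y)|\le C\langle x\rangle^{-1}\langle y-x\rangle^3$. We have exactly $G=G_0+G_1+G_2+G_3$, where

$$
G_1=-G_0VG_0,\qquad G_2=G_0VG_0VG_0,\qquad G_3=-G_0VG_0VGVG_0 .
$$

Bound the two outer factors in weighted $L^2$ and the inner resolvents in operator norm. Powers of $\langle y-x\rangle$ are absorbed by the exponential weights, and we obtain

$$
|G_j(z;x,y)|\le C\big(\langle x\rangle\langle z\rangle\big)^{-j}e^{-c|x-y|},\qquad j=1,2,3 .\tag{10}
$$

Each contribution to $W$ is thus of order $\langle z\rangle^{-2}$ in weighted $L^1(dy)$. This is summable over $z$ in both dimensions.

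By (10), terms of second order in $V$ are $O(\langle x\rangle^{-2})$, and higher terms are $O(\langle x\rangle^{-3})$. For the first-order terms, note that $G_0$ is diagonal in the eigenbasis of $B_0$. The form $D$ then selects the part $V_\parallel$ of $V$ that is parallel to $B_0$. Since $|\mathbf Z_\infty|=h$ everywhere,

$$
V_\parallel(y)=-\frac{|\mathbf Z_\infty(y)-\mathbf Z_\infty(x)|^2}{2h^2}\,B_0+O(\langle y\rangle^{-3}).\tag{11}
$$

These terms are therefore also $O(\langle x\rangle^{-2})$, which proves the first bound in (9).

For $r>1$ and all $y$,

$$
\mathbf Z_\infty(y)-\mathbf Z_\infty(x)=(y-x)\cdot\nabla\mathbf Z_\infty(x)+O(|y-x|^2/r^2).
$$

Insert this in (11) and in the second-order terms. Up to $O(r^{-3})$, the row integral of $W$ is a quadratic expression in $\nabla\mathbf Z_\infty(x)$, invariant under spin and spatial rotations. This gradient has rank one, is orthogonal to $\mathbf Z_\infty$, and has magnitude $2|n|\Omega_0/r$. The second part of (9) follows.

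For two atoms the expansion is analytic in $\mu$. The $\lambda$-derivatives of $W$ therefore also obey the first bound in (9).

We shall use (9) through the norms

$$
|u|_a=\|\langle x\rangle^{-1-a}u\|,\qquad \|v\|_a=|v|_a+\|\langle x\rangle^{-a}\nabla v\|,
$$

where $\|\cdot\|$ is the $L^2$ norm. Write $v(y)-v(x)$ as a line integral of $\nabla v$ and apply Minkowski's inequality. For every real $a$, this gives

$$
|Wu|_{a-2}\le C_a|u|_a,\qquad |(W-U)v|_{a-3}\le C_a\|v\|_a .\tag{12}
$$

### B. Strength of the inverse-square tail

The expansion above applies equally to the planar spiral $h(\cos2\alpha y_1,\sin2\alpha y_1,0)$. For $\alpha=n\sin\theta/r$, the spiral has the same field and gradient as the vortex, up to rotations. Their row integrals thus agree up to $O(r^{-3})$.

The spiral is the usual linear spin-orbit coupling, whose pair susceptibility is elementary (see, e.g., Ref. [16]). A local spin rotation gives the bands $p^2+\alpha^2\pm R$, with $R^2=h^2+4\alpha^2p_1^2$. A singlet of momenta $p$ and $-p$ has weight $h^2/R^2$ in opposite bands and the remaining weight in equal bands. Define

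$$
\Lambda_h(\xi)=\Lambda(\xi+h,\xi-h),\qquad \bar\Lambda_h(\xi)=\tfrac12\sum_\pm\Lambda(\xi\pm h,\xi\pm h).
$$

The row integral for the spiral is the change of $\Pi$ at zero pair momentum:

$$
\frac1\eta\int_p\Big[\frac{h^2}{R^2}\Lambda_R(\xi+\alpha^2)+\Big(1-\frac{h^2}{R^2}\Big)\bar\Lambda_R(\xi+\alpha^2)-\Lambda_h(\xi)\Big].\tag{13}
$$

We expand (13) to order $\alpha^2$ and use $\int_p\partial_\xi\Lambda_h=-2\int_pp_1^2\,\partial_\xi^2\Lambda_h$. The constant $\eta$ follows by expanding $\Pi_0$ to order $q^2$. The result is $s_\lambda^2=s^2+O(\lambda)$, where

$$
\begin{gathered}
s^2=4n^2\sin^2\theta\;\mathcal F,\qquad \mathcal F=\frac1\eta\int_pp_1^2M(\xi),\\[2pt]
M=\frac{\bar\Lambda_h-\Lambda_h}{h^2}+\frac{\partial_h\Lambda_h}{2h}-\frac{\partial_\xi^2\Lambda_h}{2},\qquad 
\eta=2T\sum_\omega\int_p\frac{p_1^2}{[\xi^2+(\omega+ih)^2]^2}.
\end{gathered}\tag{14}
$$

All quantities are evaluated at the threshold. The pair feels the potential $-U$, which is attractive when $\mathcal F>0$.

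### C. Counting the negative eigenvalues

Let $N_J(\lambda)$ be the number of negative eigenvalues of $\Phi$ with vorticity $J$. Put $\nu_J=\sqrt{s^2-J^2}$ and $\kappa=\sqrt\lambda$. We now prove that, as $\lambda\to0^+$,

$$
N_J(\lambda)=\frac{\nu_J}{2\pi}\ln\frac1\lambda+O(1)\quad\text{if }J^2<s^2,\qquad \sum_{J^2\ge s^2}N_J(\lambda)=O(1).\tag{15}
$$

By (7) and the growth of $F_\lambda$, there is a constant $A$ such that

$$
\frac1{F_\lambda}\le\frac1{q^2+\lambda}+A,\qquad F_\lambda\le(q^2+A\lambda)(1+Aq^2).
$$

We compare $\Phi$ with the local forms

$$
Q_\pm[v]=\int\Big[\Big(1\pm\frac1{2\langle x\rangle}\Big)|\nabla v|^2+\Big(A_\pm\lambda-U\pm\frac{C}{\langle x\rangle^{3}}\Big)|v|^2\Big]dx,\tag{16}
$$

where $A_-=1$ and $A_+=A$. The comparison rests on (12) with $a=1/2$, which yields

$$
|\langle v,(W-U)v\rangle|\le\int\Big[\frac{|\nabla v|^2}{2\langle x\rangle}+\frac{C|v|^2}{\langle x\rangle^3}\Big]dx .
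$$

*Upper bound on $N_J$.* Let $Y=P^2+\lambda$. Split $u=v+v_1$, with $v=(1+AY)^{-1}u$ and $v_1=AYv$. The first inequality for $F_\lambda$ gives $\langle u,F_\lambda u\rangle\ge\langle v,Yv\rangle+\|v_1\|^2/A$. Also,

$$
2|\langle v_1,Wv\rangle|\le\frac{\|v_1\|^2}{2A}+2A\|Wv\|^2,\qquad \|Wv\|\le C\|\langle x\rangle^{-2}v\|.
$$

Hence

$$
\langle u,\Phi u\rangle\ge Q_-[v]+\Big\langle v_1,\Big(\frac1{2A}-W\Big)v_1\Big\rangle .
$$

Truncating $g$ in (9) splits $W$ into an operator of arbitrarily small norm and one of bounded Hilbert–Schmidt norm. Thus $W$ is compact, and the last form has a bounded number of negative directions, summed over all $J$.

*Lower bound on $N_J$.* Take $u=Sv$ with $S=(1+AP^2)^{-1}$. Then $S^2F_\lambda\le P^2+A\lambda$. The operator $S$ is convolution with an exponentially decaying probability density, so $SWS$ again satisfies (9). It follows that $\langle u,\Phi u\rangle\le Q_+[v]$.

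*Counting for $Q_\pm$.* For $t=\ln r>0$, each of these forms is $2\pi$ times

$$
\int\Big[\big(1+O(e^{-t})\big)|v'|^2+\big(A_\pm\lambda e^{2t}+J^2-s^2+O(e^{-t}+\lambda)\big)|v|^2\Big]dt .
$$

Suppose $J^2<s^2$. Cut the line at $t=0$ and at $t=\ln(1/\kappa)+C$. The cuts and the unit disk change the count by $O(1)$, and the outer piece is positive. On the middle piece, the coefficients differ from those of $-\partial_t^2-\nu_J^2$ by functions of bounded $L^1$ norm. The Prüfer angle therefore advances by $\nu_J\ln(1/\kappa)+O(1)$, which gives the first part of (15).

For $J^2\ge s^2$ the potential is at least $-Ce^{-t}$, so Bargmann's bound gives a bounded count. For large $|J|$, $Q_-$ is positive. This completes the proof of (15).

## IV. Molecular states

### A. Scaling exponent

For two atoms at the threshold $E=-E_b$, we have

$$
\xi=p^2+\frac{E_b}2,\qquad \Lambda_h=\frac1{2\xi},\qquad \bar\Lambda_h=\frac{\xi}{2(\xi^2-h^2)}.
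$$

Equation (14) becomes $M=h^2/[2\xi^3(\xi^2-h^2)]$ and $\eta=\int_p1/(8\xi^2)$. With $\zeta=2h/E_b\in(0,1)$,

$$
\mathcal F_d=\frac{4\zeta^2}{d}\;\frac{\displaystyle\int_0^\infty\frac{\tau^{d/2}\,d\tau}{(1+\tau)^3[(1+\tau)^2-\zeta^2]}}{\displaystyle\int_0^\infty\frac{\tau^{d/2-1}\,d\tau}{(1+\tau)^2}}>0 .\tag{17}
$$

Partial fractions give the exponent in closed form:

$$
\begin{aligned}
s^2&=4n^2\sin^2\theta\left[\frac{(1+\zeta)\ln(1+\zeta)+(1-\zeta)\ln(1-\zeta)}{\zeta^2}-1\right]&&(d=2),\\[3pt]
s^2&=4n^2\sin^2\theta\left[\frac43\,\frac{(1+\zeta)^{3/2}+(1-\zeta)^{3/2}-2}{\zeta^2}-1\right]&&(d=3).
\end{aligned}\tag{18}
$$

Since $s^2>0$, Eq. (15) shows that the vortex binds infinitely many molecules below $-E_b$, however weak the Raman coupling is. Exactly the sectors with $|J|<s$ contain infinitely many. For $s>1$ these include rotating molecules, even at zero detuning.

The exponent does not depend on the core of the beam. For weak fields, $\mathcal F_2\simeq\zeta^2/6$ and $\mathcal F_3\simeq\zeta^2/16$. As $\zeta\to1$, $\mathcal F_2$ rises to $2\ln2-1$. With $\delta=0$ and the winding $2n=6$ used in Ref. [3], this limit gives $s\approx3.73$. There are then seven ladders, and the energy ratio for $J=0$ is about $5.4$. Efimov's ratio for identical bosons is about $515$.

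### B. Discrete scale invariance

Fix $|J|<s$ and write $\nu=\nu_J$. Let $E_1\le E_2\le\cdots$ be the bound-state energies in this sector. We prove that, for some $C_J>0$,

$$
|E_j|-E_b=C_J\,e^{-2\pi j/\nu}\Big[1+O\big(e^{-3\pi j/(4\nu)}\big)\Big].\tag{19}
$$

Let $\lambda_j=\kappa_j^2$ and $u_j$ be the corresponding zeros and null vectors of $\Phi$. In a degenerate level, choose the vectors orthogonal with respect to the positive operator $\partial_\lambda\Phi$. From (15) we know that $\kappa_je^{\pi j/\nu}$ is bounded above and below. We find the shape of $u_j$ and then use orthogonality to fix the spacing.

*Shape of the eigenfunctions.* Drop the index $j$. The equation $\Phi u=0$ is equivalent to

$$
Yv=Wu,\qquad u=v+b(Y)Wu,\qquad b(Y)=\frac1{f(Y)}-\frac1Y .
$$

By (8), the symbol $b(q^2+\lambda)$ has bounded derivatives of all orders and vanishes as $q\to\infty$. It therefore acts boundedly in every norm $|\cdot|_a$.

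Define $\mathcal M_a=\|v\|_a+|u|_a$, and normalize by $\mathcal M_{1/4}=1$. We have $(Y-U)v=(W-U)v+WbWu$. For $t>0$, Eq. (12) turns this into

$$
-v''+(\kappa^2e^{2t}-\nu_\lambda^2)v=\rho,\qquad \|e^{(1-a)t}\rho\|_{L^2(dt)}\le C_a\mathcal M_a,\tag{20}
$$

where $\nu_\lambda^2=s_\lambda^2-J^2$.

The homogeneous solutions $\mathcal K=K_{i\nu_\lambda}(\kappa e^t)$ and $\mathcal I=\operatorname{Re}I_{i\nu_\lambda}(\kappa e^t)$ have unit Wronskian. With $t_\kappa=\ln(1/\kappa)$, the square-integrable solution is

$$
v=c_j\mathcal K+v_p,\qquad v_p(t)=\mathcal K(t)\int_{t_\kappa}^t\mathcal I\rho\,dt'+\mathcal I(t)\int_t^\infty\mathcal K\rho\,dt' .\tag{21}
$$

For $t\le t_\kappa$, both solutions and their derivatives are bounded. Equation (20) with $a=1/4$ then gives $|v_p|+|v_p'|\le Ce^{-3t/4}$.

For $t>t_\kappa$, put $k=\kappa e^t$. There $|\mathcal K|\le Ck^{-1/2}e^{-k}$ and $|\mathcal I|\le Ck^{-1/2}e^{k}$, and their $k$-derivatives obey the same bounds. Young's inequality gives

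$$
\int_1^\infty\big(|v_p|^2+|\partial_kv_p|^2\big)k\,dk\le C\int_{t_\kappa}^\infty|\rho|^2dt\le C\kappa^{3/2}.
$$

Thus $\|v_p\|_0\le C$ and $\|v_p\|\le C\kappa^{-1/4}$ on $r>1$. The normalization of $v$ on $0<t<2\pi/\nu$ gives $|c_j|\le C$. Since $\|u-v\|\le C$ and $\nu_\lambda=\nu+O(\lambda)$, we conclude that

$$
\big\|u_j-c_jK_{i\nu}(\kappa_jr)e^{iJ\varphi}\big\|\le C\kappa_j^{-1/4},\qquad |u_j|_0^2\le C\ln(1/\kappa_j).\tag{22}
$$

*The amplitudes $c_j$ stay away from zero.* Suppose that $c_j\to0$ along a subsequence. The $v_j$ are bounded in $H^2_{\rm loc}$, and the bound on $\|v_p\|_0$ controls their tails. A further subsequence therefore converges in $\|\cdot\|_{1/4}$. The operator $bW$ is compact in $|\cdot|_{1/4}$ and norm-continuous in $\lambda$, so the $u_j$ also converge along a subsequence.

The limit $(u,v)$ solves the equations at $\lambda=0$ and has $\mathcal M_{1/4}=1$. In particular $u\neq0$. It also satisfies $v=O(e^{-3t/4})$, so

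$$
v(t)=-\frac1\nu\int_t^\infty\sin[\nu(t'-t)]\,\rho(t')\,dt' .
$$

Together with (20), this shows that $\mathcal M_a<\infty$ implies $\mathcal M_{a-1/2}<\infty$ for $a\le1/4$. By iteration, $u$ lies in every polynomially weighted $L^2$ space, and it is a null vector of $\Phi|_{\lambda=0}$. Hence

$$
\big\langle\lambda_j^{-1}\big(\Phi|_{\lambda_j}-\Phi|_{0}\big)u,\ u_j\big\rangle=0 .
$$

Passing to the limit gives $\langle u,\partial_\lambda\Phi\,u\rangle=0$, which contradicts $\partial_\lambda\Phi>0$.

So $|c_j|\ge c$ for large $j$. The Bessel term in (22) then has norm of order $1/\kappa_j$, and the relative error in (22) is $O(\kappa_j^{3/4})$.

*Level spacing.* Let $\mathcal D$ be the divided difference of $\Phi$ between $\lambda_j$ and $\lambda_{j+1}$, or its derivative if they coincide. Then $\langle u_j,\mathcal Du_{j+1}\rangle=0$.

By (8), the multiplier part of $\mathcal D$ differs from $1$ by at most $Cf(q^2+\lambda_j)$. The remaining part obeys the first bound in (9). Furthermore, $\lambda_j/\lambda_{j+1}$ is bounded, and

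$$
\langle u_j,f(Y)u_j\rangle=\langle u_j,Wu_j\rangle\le C|u_j|_0^2 .
$$

The Cauchy–Schwarz inequality and (22) now give $|\langle u_j,u_{j+1}\rangle|\le C\ln(1/\kappa_j)$.

On the other hand, a standard integral [17] is

$$
\int_0^\infty K_{i\nu}(\kappa r)K_{i\nu}(\kappa'r)\,r\,dr=\frac{\pi\sin[\nu\ln(\kappa/\kappa')]}{(\kappa^2-\kappa'^2)\sinh\pi\nu}.
$$

Put $\Delta_j=\ln(\kappa_j/\kappa_{j+1})$. Normalizing the two Bessel functions and using (22), we find

$$
\frac{\sin\nu\Delta_j}{\nu\sinh\Delta_j}=O(\kappa_j^{3/4}).\tag{23}
$$

The left side tends to $1$ as $\Delta_j\to0$, and $\Delta_j$ is bounded. For large $j$, therefore, $\Delta_j=\pi m_j/\nu+O(\kappa_j^{3/4})$ with integers $m_j\ge1$.

The errors are geometrically summable. Since $\kappa_je^{\pi j/\nu}$ is bounded below, $\sum_j(m_j-1)$ is finite, and so $m_j=1$ for all large $j$. Summing the $\Delta_j$ proves (19).

### C. Gaussian beams

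Now take $\Omega(r)=\Omega_0e^{-2r^2/w^2}$, as in Refs. [2,3], with $h$ and $\theta$ defined from $\Omega_0$ and with $E_b>2h$. For two atoms, $\Pi_0$ is independent of the uniform field, which annihilates the singlet. We may therefore expand about the local field $\mathbf Z(x)$ in Sec. III A. The first-order terms vanish identically, because $\langle S|\boldsymbol\sigma_1|S\rangle=\langle S|\boldsymbol\sigma_2|S\rangle=0$.

The quantities $r|\nabla\mathbf Z|$ and $r^2|\nabla\nabla\mathbf Z|$ are bounded uniformly in $w$. Hence (9) holds uniformly in $w$, with $U$ replaced by a radial function $U_w$. This function is a quadratic form in $\nabla\mathbf Z(x)$ whose coefficients are smooth in $\mathbf Z(x)$.

For $1<r<w$, both $\mathbf Z$ and $r\nabla\mathbf Z$ differ from their flat-top values by $O(r^2/w^2)$. For $r>w$, the gradient has Gaussian decay. Thus

$$
\big|r^2U_w-s_\lambda^2\mathbf 1_{t<\ln w}\big|\le Ce^{-2|t-\ln w|}.
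$$

Repeat Sec. III C for $\lambda<w^{-2}$, with the outer cut at $t=\ln w$. Bargmann's bound shows that the outer piece contributes $O(1)$. Letting $\lambda\to0$, the total number of molecular levels below $-E_b$ with vorticity $|J|<s$ is

$$
N_J=\frac{\nu_J}{\pi}\ln\big(w\sqrt{E_b}\big)+O(1),\qquad w\to\infty .\tag{24}
$$

On average, each widening of the beam by a factor $e^{\pi/\nu_J}$ adds one level.

## V. Pairing at finite temperature

We return to the flat-top beam. Let $T_c$ be the pairing temperature, at fixed $\mu$, in a uniform field $h$. Condition (7) requires this instability to occur only at zero pair momentum, with $\eta>0$ and $\partial_T\Phi_0(0)>0$. Then $\lambda\propto T-T_c$.

The condition holds for small $h$ at any coupling with $T_c>0$. To see this, note that at $h=0$

$$
\Phi_0(q)-\Phi_0(0)=\frac T2\sum_\omega\int_p\Big|\frac1{\xi_{p+q}-i\omega}-\frac1{\xi_p-i\omega}\Big|^2,\qquad 
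\partial_T\Phi_0(0)=\int_p\frac{\operatorname{sech}^2(\xi/2T)}{4T^2}.
$$

Both expressions are positive, the first for $q\neq0$, and so is $\eta$. These properties persist for small $h$ by continuity and the growth of $\Phi_0$ at large $q$.

Whenever (7) holds and $\mathcal F>0$, Eq. (15) gives the number of unstable pairing modes with vorticity $|J|<s$:

$$
N_J(T)=\frac{\sqrt{s^2-J^2}}{2\pi}\,\ln\frac{T_c}{T-T_c}+O(1),\qquad T\to T_c^+ .\tag{25}
$$

The normal gas is thus unstable above $T_c$ in every such channel. Equation (14) gives $s$ throughout the BCS–BEC crossover.

The sign of $\mathcal F$ is explicit at weak coupling, where $\mu/T_c\to\infty$ at bounded $h/T_c$. The function $M$ is even in $h$ and vanishes at $h=0$. In units of $T_c$, it satisfies $|M|\le Ch^2\langle\xi\rangle^{-5}$. The $\xi$-integrand of $\eta$, summed over $\omega$, is $O(\langle\xi\rangle^{-3})$. By dominated convergence, the density of states and $p_1^2$ may be replaced by their Fermi-surface averages, which cancel in $\mathcal F$.

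The term $\partial_\xi^2\Lambda_h$ integrates to zero. The other terms of $M$ follow from

$$
\int(\Lambda_h-\Lambda_0)\,d\xi=2\pi T\sum_{\omega>0}\Big[\frac{\omega}{\omega^2+h^2}-\frac1\omega\Big],\qquad \int(\bar\Lambda_h-\Lambda_0)\,d\xi=0 .
$$

For $\eta$ we use $\int d\xi\,[\xi^2+(\omega+ih)^2]^{-2}=\pi/[2(\omega+ih)^3]$, valid for $\omega>0$. In both dimensions we obtain

$$
\mathcal F\ \longrightarrow\ \frac{\displaystyle\sum_{\omega>0}\frac{h^2}{\omega(\omega^2+h^2)^2}}{\displaystyle\sum_{\omega>0}\frac{\omega(\omega^2-3h^2)}{(\omega^2+h^2)^3}},\qquad \omega=\pi T_c,\ 3\pi T_c,\dots\tag{26}
$$

The numerator is positive term by term, and its limit is uniform after division by $h^2$. Hence $\mathcal F>0$ at sufficiently weak coupling whenever (7) holds.

The denominator is the pair stiffness. It vanishes at the Fulde–Ferrell tricritical point of the uniform gas. Within (26), the number of vorticity channels obeying (25) therefore grows without bound as that point is approached.

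## VI. Conclusions and outlooks

A Raman vortex repels a dressed atom but attracts a singlet molecule. For $E_b>2h$, we have obtained the exact strength of this attraction, identified the angular momenta that carry infinitely many molecules, and proved the geometric law with an error bound. The two-body results involve neither a mean-field nor a single-mode approximation. Several questions remain.

*Few-body physics.* We have not treated $E_b\le2h$, where the molecule reaches the two-atom continuum. The constants $C_J$ depend on the core and are not computed. Equation (24) suggests a test in a wide beam with large winding, using the Raman spectroscopy proposed in Ref. [5].

*Finite-temperature phase diagrams.* Equation (25) concerns linear stability in mean-field theory. It does not decide which vorticity has the lowest free energy, and so it does not imply a vortex ground state at zero detuning. At finite temperature we have proved the counting law but not the ratio law, and have shown $\mathcal F>0$ only at weak coupling.

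*Beyond mean field.* On the BEC side, the molecular ladder supplies the orbitals into which pairs can condense. How interactions between molecules fill these orbitals, and how this filling connects to the giant vortex of Ref. [3], are left open.
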